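# Energy identity and no-neck property for Yang–Mills–Higgs–Dirac fields from one weighted estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Jost, Keßler, Wu and Zhu on compactness modulo bubbles for approximate Yang–Mills–Higgs–Dirac fields on a surface. The neck analysis is replaced by one weighted estimate, valid on a whole disc for any configuration of bubbles. It is proved by one rescaling, the Pohozaev identity and Liouville's theorem. Both energy identities for the matter fields and the no-neck property then follow by summing a geometric series. No earlier energy identity or no-neck theorem is used.

## 1. Introduction

### 1.1. The theorem

Let $M$ be a closed connected Riemannian spin surface, $G$ a compact Lie group and $P\to M$ a principal $G$-bundle. Let $G$ act isometrically on a closed Riemannian manifold $N$, and put $\mathcal N=P\times_GN$. The model of [JKWZ] has the action
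$$\int_M |F_\omega|^2+|d^{\mathcal V}\phi|^2+\langle\psi,\mathcal D\psi\rangle .$$
Here $\omega$ is a connection on $P$, $\phi$ is a section of $\mathcal N$, $\mathcal V$ is the vertical tangent bundle, $\psi$ is a spinor with values in $\phi^*\mathcal V$, and $\mathcal D$ is the twisted Dirac operator. The energies are
$$YM(\omega)=\int_M|F_\omega|^2,\qquad E(\phi)=\int_M|d^{\mathcal V}\phi|^2,\qquad E(\psi)=\int_M|\psi|^4 .$$

We only need the local form of the equations. Embed $N$ isometrically in $\mathbb R^n$, trivialize $P$, and take coordinates in which the metric is $e^{2\kappa}|dx|^2$. Then $\omega$ becomes a $\mathfrak g$-valued form $A$, and $\phi$ becomes a map $u$ into $N$. The spinor, multiplied by $e^{\kappa/2}$, becomes a function $\psi$ with values in $\mathbb C^2\otimes T_uN$. Clifford multiplication is given by constant skew-Hermitian matrices $\gamma_1,\gamma_2$. Inner products are real, and repeated indices $\alpha,\beta$ are summed.

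Let $\nabla_\alpha$ be the tangential part of $\partial_\alpha$, so that $[\nabla_\alpha,\nabla_\beta]=R(\partial_\alpha u,\partial_\beta u)$. Let $X_{\mathfrak a}$ be the Killing field of $\mathfrak a\in\mathfrak g$. For tangent vectors $V,W$ put
$$D_\alpha u=\partial_\alpha u+X_{A_\alpha}(u),\qquad \nabla^A_\alpha V=\nabla_\alpha V+\nabla_VX_{A_\alpha},\qquad \langle\mathcal R_\alpha W,V\rangle=\tfrac12\langle\psi,\gamma_\alpha R(V,W)\psi\rangle ,$$
and let $\Phi=e^{-2\kappa}(\partial_1A_2-\partial_2A_1+[A_1,A_2])$. The Euler–Lagrange equations with errors $a,b,c$ are
$$\partial_\alpha\Phi+[A_\alpha,\Phi]=J_\alpha+a_\alpha,\qquad \nabla^A_\alpha D_\alpha u=\mathcal R_\alpha D_\alpha u+b,\qquad \gamma_\alpha\nabla^A_\alpha\psi=c. \tag{1}$$
The current $J$ is the sum of a term linear in $Du$ and a term quadratic in $\psi$, with coefficients smooth in $u$. Locally, $E(\phi)$ and $E(\psi)$ are $\int|Du|^2dx$ and $\int|\psi|^4dx$. A *Dirac-harmonic sphere* is a smooth solution $(\sigma,\xi)$ on $S^2$ of the last two equations with $A=0$ and $b=c=0$.

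**Theorem 1.** *Let $(\omega_k,\phi_k,\psi_k)\in W^{1,2}\times W^{1,2}\times W^{1,4/3}$ be weak solutions of (1) on $M$ with bounded energies and*
$$\|a_k\|_{L^2}+\|b_k\|_{L^2}+\|c_k\|_{L^4}\to0 .$$
*After passing to a subsequence and applying $W^{2,2}$ gauge transformations, they converge weakly to a smooth solution $(\omega_\infty,\phi_\infty,\psi_\infty)$ of (1) with zero errors. There are a finite set $S\subset M$ and finitely many Dirac-harmonic spheres $(\sigma_j,\xi_j)$ in the fibres of $\mathcal N$ over $S$ with the following properties.*

1. *$\omega_k\to\omega_\infty$ in $W^{1,4}(M)$, and $(\phi_k,\psi_k)\to(\phi_\infty,\psi_\infty)$ in $W^{2,2}\times W^{1,4}$ on compact subsets of $M\setminus S$. Each $\sigma_j$ is nonconstant, and each point of $S$ carries at least one sphere.*
2. *$YM(\omega_k)\to YM(\omega_\infty)$, and*
$$E(\phi_k)\to E(\phi_\infty)+\sum_jE(\sigma_j),\qquad E(\psi_k)\to E(\psi_\infty)+\sum_jE(\xi_j).$$
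3. *$\phi_k(M)$ converges in the Hausdorff distance to $\phi_\infty(M)\cup\bigcup_j\sigma_j(S^2)$. In particular, this set is connected.*

This is the main theorem of [JKWZ, §5], with the modes of convergence made explicit. The compactness of $N$ and the gauge transformations are implicit there.

### 1.2. Earlier proofs

Bubbling was discovered by Sacks and Uhlenbeck [SU]. Parker [P] proved bubble tree convergence for harmonic maps. For maps with tension bounded in $L^2$, the energy identity is due to Ding and Tian [DT] and the no-neck property to Qing and Tian [QT]. For Dirac-harmonic maps [CJLW2], the energy identity is due to Chen, Jost, Li and Wang [CJLW1] and Zhao [Z], and the no-neck property to Liu [L]. Jost, Liu and Zhu [JLZ] proved both for approximate Dirac-harmonic maps.

The proof in [JKWZ] is the only proof of Theorem 1 that I know. It controls the connection, reduces to one bubble by the induction of [DT], and then quotes [JLZ] for the energy identities and the no-neck property. The neck analysis in [JLZ] rests on a three-circle theorem and a Pohozaev identity. Li and Qi [LQ] have recently given a general treatment of the three-circle method on cylinders.

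### 1.3. What is new

The new result is estimate (8) below, together with its direct proof. It bounds the oscillation of the map and the local energies of both fields at every point, in terms of the centres and scales of the bubbles. It removes the following parts of the known argument:

- the reduction to one bubble, the tree structure and ghost bubbles;
- the decomposition into annular necks;
- three-circle inequalities and their iteration;
- the separate neck estimates for the map energy, the spinor energy and the oscillation.

All of this is replaced by Section 3. That section needs only bounded errors, so it also reproves the theorem of [JLZ] and, for $\psi=0$, those of [DT] and [QT].

Several ideas have earlier sources. Section 2 is standard material (compare [SU, CJLW2, JLZ]), included with proofs. The maximal family of bubbles and the shape of the weight follow Yin [Y]. He proves a sharper gradient bound for exact harmonic maps, but uses the energy identity, ghost bubbles and three-circle lemmas to do so. Normalizing a sequence to obtain a harmonic function is a usual step in proofs of three-circle lemmas [Y, LQ]. Rescaling at the maximum of a weighted norm is familiar from gluing theory [PR] and from pointwise blow-up theory [DHR].

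### 1.4. Quoted results

Besides textbook material, including interior $L^p$ estimates and the conformal covariance of the Dirac operator, we use two results. Both are also used in [JKWZ]. Each concerns a single field on the unit disc, and neither involves bubbling.

**(U)** ([U]; [W, Theorem 6.1].) A $W^{1,2}$ connection with $\|F\|_{L^2}$ sufficiently small is $W^{2,2}$-gauge equivalent to a connection $A$ with $\partial_\alpha A_\alpha=0$ and $\|A\|_{W^{1,2}}\le C\|F\|_{L^2}$.

**(R)** ([R]; in this form [ST, Theorem 1.1].) Suppose $u\in W^{1,2}$ weakly solves $\Delta u=\Omega_\alpha\partial_\alpha u+f$, where $\Omega_\alpha\in L^2$ are antisymmetric matrices and $f\in L^{4/3}$. Then $u\in W^{2,4/3}_{\rm loc}$.

## 2. Local preliminaries

In Sections 2 and 3 there is no connection. A *solution* is a weak solution $(u,\psi)\in W^{1,2}_{\rm loc}\times W^{1,4/3}_{\rm loc}$, on a planar domain, of
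$$\nabla_\alpha\partial_\alpha u=\mathcal R_\alpha\partial_\alpha u+f,\qquad \gamma_\alpha\nabla_\alpha\psi=h, \tag{2}$$
such that
$$Q:=\|du\|_{L^2}+\|\psi\|_{L^4}+\|f\|_{L^2}+\|h\|_{L^4}<\infty .$$
We write $E(U)=\int_U|du|^2+|\psi|^4$, and $E_k(U)$ for the members of a sequence.

Let $\Pi$ be the orthogonal projection onto $T_uN$, and extend $\mathcal R_\alpha$ by zero to normal vectors. Since $\Pi(\partial_\alpha\Pi)\Pi=0$, the system (2) reads
$$\Delta u=\Omega_\alpha\partial_\alpha u+f,\qquad \gamma_\alpha\partial_\alpha\psi=\gamma_\alpha(\partial_\alpha\Pi)\psi+h,\qquad \Omega_\alpha:=[\partial_\alpha\Pi,\Pi]+\mathcal R_\alpha . \tag{3}$$
The matrices $\Omega_\alpha$ are antisymmetric, $|\Omega|\le C(|du|+|\psi|^2)$, and $|d\Pi|\le C|du|$. By the second equation, a bound on $Q$ gives an interior bound on $\|d\psi\|_{L^{4/3}}$.

The fields *seen from* $(y,r)$ are
$$\hat u(x)=u(y+rx),\qquad \hat\psi(x)=r^{1/2}\psi(y+rx).$$
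They again solve (2). The norms $\|du\|_{L^2}$, $\|\psi\|_{L^4}$ and $\|d\psi\|_{L^{4/3}}$ are unchanged, while
$$\|\hat f\|_{L^2}=r\|f\|_{L^2},\qquad \|\hat h\|_{L^4}=r\|h\|_{L^4}. \tag{4}$$

**Lemma 2.** *Every solution lies in $W^{2,2}_{\rm loc}\times W^{1,4}_{\rm loc}$. There is $\varepsilon=\varepsilon(N)>0$ such that every solution on $B(0,1)$ with $E\le\varepsilon$ and $Q\le\Lambda$ satisfies*
$$\|du\|_{W^{1,2}(B(0,1/2))}+\|\psi\|_{W^{1,4}(B(0,1/2))}\le C(N,\Lambda)\,Q .$$

*Proof.* By (R), $Y=(du,\psi)$ lies in $W^{1,4/3}_{\rm loc}\subset L^4_{\rm loc}$. Let $\mathcal L$ act as $(\operatorname{div},\operatorname{curl})$ on the first component and as $\gamma_\alpha\partial_\alpha$ on the second. This is a system of Cauchy–Riemann operators, and by (3),
$$|\mathcal LY|\le C(|du|+|\psi|^2)|Y|+|f|+|h|.$$
For a cutoff function $\zeta$ we get
$$\|\zeta Y\|_{L^4}\le C\|\mathcal L(\zeta Y)\|_{L^{4/3}}\le C\sqrt\varepsilon\,\|\zeta Y\|_{L^4}+C_\zeta Q .$$
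For small $\varepsilon$ this bounds $Y$ in $L^4_{\rm loc}$ by $CQ$. On smaller discs, (3) now gives bounds $CQ$ successively for $\psi$ in $W^{1,2}\subset L^8$, for $du$ in $W^{1,2}\subset L^8$, and for $\psi$ in $W^{1,4}$. The first assertion follows by rescaling small discs. ∎

We say that solutions converge *strongly* on a set if, on its compact subsets, $u_k$ and $\psi_k$ converge uniformly and $du_k$ converges in every $L^p$, $p<\infty$. By Lemma 2 and Rellich's theorem, a weakly convergent sequence with $Q\le\Lambda$ converges strongly on any open disc where $E_k\le\varepsilon$ for large $k$.

**Lemma 3.** *(a) Consider solutions with $Q\le\Lambda$ on a disc, or on discs exhausting $\mathbb R^2$. A subsequence converges weakly to a solution whose errors are the weak limits of $f_k,h_k$. Outside a finite set, every point has a neighbourhood on which $E_k\le\varepsilon$ for large $k$.*

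*(b) A solution $(\sigma,\xi)$ on $\mathbb R^2$ with $f=h=0$ extends to a Dirac-harmonic sphere. Either it is trivial, meaning that $\sigma$ is constant and $\xi=0$, or $\sigma$ is nonconstant and $E(\mathbb R^2)>\varepsilon$.*

*Proof.* (a) Pass to a subsequence along which the fields, the errors and the measures $E_k$ converge weakly. The limit measure has finitely many atoms of mass at least $\varepsilon$. Every other point has a neighbourhood as claimed, so the convergence is strong there and (3) passes to the limit.

The limit equations also hold across the atoms. To see this, multiply a test function by cutoffs that vanish near the atoms, tend boundedly to $1$ almost everywhere, and have gradients tending to $0$ in $L^2$. The Dirac equation then gives $\psi\in W^{1,4/3}_{\rm loc}$.

(b) By conformal invariance, the same cutoffs extend the equations across $\infty$. Lemma 2 and bootstrapping give smoothness. If $E(\mathbb R^2)\le\varepsilon$, Lemma 2 gives $\|d\sigma\|_{L^4(B(0,r))}\le Cr^{-1/2}$ for all $r$, so $\sigma$ is constant. If $\sigma$ is constant, then $\xi$ is harmonic and lies in $L^4(\mathbb R^2)$, so $\xi=0$. ∎

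**Lemma 4 (Pohozaev identity).** *Let $(s,\theta)$ be polar coordinates about any point, and let $\gamma_s$ be Clifford multiplication by $\partial_s$. Let $\zeta=\zeta(s)$ be smooth, constant near $s=0$, and compactly supported in the domain of a solution. Then*
$$\begin{aligned}&\int s\zeta'\Big(|\partial_su|^2-s^{-2}|\partial_\theta u|^2+\langle\psi,\gamma_s\nabla_s\psi\rangle\Big)dx\\&\qquad=\int\Big((\zeta+s\zeta')\langle\psi,h\rangle+2s\zeta\langle h,\nabla_s\psi\rangle-2s\zeta\langle f,\partial_su\rangle\Big)dx .\end{aligned} \tag{5}$$

*Proof.* Regard (2) as the definition of $f$ and $h$. By mollifying and projecting, we approximate $(u,\psi)$ in $W^{2,2}\times W^{1,4}$ by smooth pairs, so we may assume smoothness. Put
$$T_{\alpha\beta}=2\langle\partial_\alpha u,\partial_\beta u\rangle-\delta_{\alpha\beta}|du|^2+\langle\psi,\gamma_\alpha\nabla_\beta\psi\rangle .$$
Then $T_{\alpha\alpha}=\langle\psi,h\rangle$, and
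$$\begin{aligned}\partial_\alpha T_{\alpha\beta}&=2\langle\nabla_\alpha\partial_\alpha u,\partial_\beta u\rangle-\langle h,\nabla_\beta\psi\rangle+\langle\psi,\nabla_\beta h\rangle+\langle\psi,\gamma_\alpha R(\partial_\alpha u,\partial_\beta u)\psi\rangle\\&=2\langle f,\partial_\beta u\rangle-2\langle h,\nabla_\beta\psi\rangle+\partial_\beta\langle\psi,h\rangle ,\end{aligned}$$
because the curvature terms cancel. Take the centre as origin, multiply by $\zeta x^\beta$ and integrate by parts. ∎

## 3. The weighted estimate

Let $B$ be the closed unit disc.

**Proposition 5.** *Let $(u_k,\psi_k)$ be solutions on $B(0,3)$ with $Q\le\Lambda$, converging weakly to $(\sigma_0,\xi_0)$. Suppose that every point of $B\setminus\{0\}$ has a neighbourhood on which $E_k\le\varepsilon$ for large $k$. Then there are $L\ge0$ nontrivial Dirac-harmonic spheres $(\sigma_i,\xi_i)$ such that, along a subsequence,*
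$$\int_B|du_k|^2\to\int_B|d\sigma_0|^2+\sum_{i=1}^LE(\sigma_i),\qquad \int_B|\psi_k|^4\to\int_B|\xi_0|^4+\sum_{i=1}^LE(\xi_i),$$
*and the graphs of $u_k|_B$ converge in the Hausdorff distance to*
$$\Gamma=\operatorname{graph}(\sigma_0|_B)\cup\bigcup_{i=1}^L\big(\{0\}\times\sigma_i(S^2)\big).$$

In the proof we pass to subsequences freely and often omit the index $k$. Constants may depend on the sequence, but not on $k$ or on the parameter $\eta$ below.

### Step 1. The bubbles and the weight

A *scale* is a sequence $(y,r)=(y_k,r_k)$ with $y_k\to0$ and $0<r_k\to0$. By (4) and Lemma 3, the fields seen from a scale subconverge weakly to a Dirac-harmonic sphere. A scale is a *bubble* if they converge weakly to a nontrivial sphere. Two sequences $(y,r)$ and $(y',r')$ are *separated* if
$$\frac{(r+r'+|y-y'|)^2}{rr'}\to\infty .$$

Consider pairwise separated bubbles $(x_i,\lambda_i)$, $1\le i\le L$, with limits $(\sigma_i,\xi_i)$ on $\Sigma_i=\mathbb R^2$. Add $(x_0,\lambda_0)=(0,1)$, which is separated from every scale, and put $\Sigma_0=B$. Define
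$$\rho_i(x)=\lambda_i+|x-x_i|,\qquad \rho=\min_{0\le i\le L}\rho_i,\qquad w_i=\frac{\rho}{\rho_i}\cdot\frac{\lambda_i}{\rho_i},\qquad w=\max_{0\le i\le L}w_i .$$
The function $\rho$ is $1$-Lipschitz. From $\rho_i\ge\max(\rho,\lambda_i)$ and $\rho_i(y)/\rho_i(x)\le1+|x-y|/\rho(x)$ we get
$$w_i\le\min\Big(\frac\rho{\lambda_i},\frac{\lambda_i}\rho\Big),\qquad \frac{w(x)}{w(y)}\le\frac{(\rho(x)+|x-y|)^2}{\rho(x)\rho(y)}. \tag{6}$$
Also $\rho\le4w_0\le4w$ on $B$.

Suppose $(y,r)$ is separated from $(x_j,\lambda_j)$, and put $\hat\lambda=\lambda_j/r$ and $\hat x=(x_j-y)/r$. Separation means $(1+\hat\lambda+|\hat x|)^2/\hat\lambda\to\infty$. So along a subsequence either $\hat\lambda+|\hat x|\to\infty$, or $\hat\lambda\to0$ and $\hat x$ tends to a point $z$. Hence
$$r^{-1}\rho_j(y+rx)=\hat\lambda+|x-\hat x|\quad\text{tends locally uniformly to }\infty\text{ or to }|x-z|. \tag{7}$$

For $\eta>0$ define the *cores* $K_i=\{x\in B:w_i(x)\ge\eta\}$. They have two properties.

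**(K1)** *For fixed $\eta$ and large $k$, the cores are disjoint.*

Indeed, both factors of $w_i$ are at most $1$. So at a point of $K_i\cap K_j$ the numbers $\rho,\rho_i,\rho_j,\lambda_i,\lambda_j$ are comparable, with constants depending only on $\eta$. Since $|x_i-x_j|\le\rho_i+\rho_j$, this contradicts separation.

**(K2)** *There is a finite set $Z_i$ such that, seen from $(x_i,\lambda_i)$ and for large $k$, the core $K_i$ lies in a compact subset of $\Sigma_i\setminus Z_i$ depending only on $\eta$. It contains any given compact subset of $\Sigma_i\setminus Z_i$ if $\eta$ is small and $k$ is large.*

Indeed, by (7) there is a finite, possibly empty, set $Z_i$ with
$$\lambda_i^{-1}\rho(x_i+\lambda_ix)\to\min\big(1+|x|,\operatorname{dist}(x,Z_i)\big)$$
locally uniformly. The left side is at most $1+|x|$, and dividing it by $(1+|x|)^2$ gives $w_i(x_i+\lambda_ix)$. So the rescaled $w_i$ converges uniformly to a continuous function vanishing exactly on $Z_i$ and at infinity.

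By (K1), (K2), weak lower semicontinuity and Lemma 3(b), we have $L\varepsilon\le\sup_kE_k(B)$. **We now fix a subsequence and a family for which $L$ is as large as possible.** Then along any further subsequence, a scale separated from all $(x_i,\lambda_i)$ has only trivial limits.

### Step 2. No concentration below the radius $\rho$

*There is $\delta\in(0,\frac12]$ such that $E_k(B(x,\delta\rho(x)))\le\varepsilon$ for all $x\in B$ and all $k$.*

Otherwise, along a subsequence, there are $\delta_k\to0$ with
$$\max_{x\in B}E_k\big(B(x,\delta_k\rho(x))\big)=\varepsilon .$$
Let $y$ be a maximum point and $r=\delta_k\rho(y)$. Then $r\to0$. Also $y\to0$, because the convergence is strong on $B\setminus\{0\}$.

Since $\delta_k\rho(y+rx)/r\to1$ locally uniformly, the fields seen from $(y,r)$ eventually have energy at most $\varepsilon$ on any fixed disc of radius $\frac12$. They therefore subconverge strongly on $\mathbb R^2$, and the limit has energy $\varepsilon$ on $B$. So $(y,r)$ is a bubble. It is separated from each $(x_i,\lambda_i)$, because
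$$\frac{\rho_i(y)^2}{r\lambda_i}\ge\frac{\rho(y)}r=\frac1{\delta_k}\to\infty .$$
This contradicts maximality and proves the claim.

Consequently, rescaled fields converge strongly wherever the rescaled $\rho$ has a positive limit. In particular, the convergence to $(\sigma_i,\xi_i)$ is strong on $\Sigma_i\setminus Z_i$.

### Step 3. The estimate

For $x\in B$ let $B_x=B(x,\rho(x)/2)$. We claim that
$$\boxed{\;e(x):=\operatorname*{osc}_{B_x}u_k+\|du_k\|_{L^2(B_x)}+\|\psi_k\|_{L^4(B_x)}\le C\,w(x)^{1/4}\quad\text{for all }x\in B.\;} \tag{8}$$

Suppose not. Let $y=y_k$ maximize the continuous function $e/w^{1/4}$ on $B$, and pass to a subsequence along which the maximum tends to infinity. Put $r=\rho(y)$ and $m=e(y)$. Since $m$ is bounded and $r\le4w(y)$,
$$w(y)\to0,\qquad r=o(m^4). \tag{9}$$

*Rescaling.* The point $y$ lies within distance $r$ of some $x_i$, so $(y,r)$ is a scale. It is separated from every $(x_i,\lambda_i)$, since $\rho_i(y)^2/(r\lambda_i)=1/w_i(y)\to\infty$. By (7),
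$$\hat\rho(x):=r^{-1}\rho(y+rx)\to t(x):=\operatorname{dist}(x,Z)$$
for a finite set $Z$. As $\hat\rho(0)=1$, the set $Z$ is nonempty and $t(0)=1$. By maximality and Step 2, the fields $(\hat u,\hat\psi)$ seen from $(y,r)$ converge strongly on $\mathbb R^2\setminus Z$ to a trivial limit.

Normalize them:
$$v_k=\frac{\hat u-\hat u(0)}m,\qquad \chi_k=\frac{\hat\psi}m .$$
By the choice of $y$ and (6), for each fixed $x$ and large $k$ we have, on the disc $B(x,\hat\rho(x)/2)$,
$$\operatorname{osc}v_k+\|dv_k\|_{L^2}+\|\chi_k\|_{L^4}\le\left(\frac{(\hat\rho(x)+|x|)^2}{\hat\rho(x)}\right)^{1/4}. \tag{10}$$
For $x=0$ both sides equal $1$.

Apply Lemma 2 to $(\hat u,\hat\psi)$ on the discs $B(x,\delta\hat\rho(x))$ and divide by $m$. The errors contribute $O(r/m)=o(1)$, by (4) and (9). Since $v_k(0)=0$ and $\mathbb R^2\setminus Z$ is connected, $(v_k,\chi_k)$ is bounded in $W^{2,2}_{\rm loc}\times W^{1,4}_{\rm loc}$ on $\mathbb R^2\setminus Z$. A subsequence converges strongly there to a pair $(v,\chi)$. This pair satisfies (10) with $t$ in place of $\hat\rho$, again with equality at $x=0$. We obtain a contradiction by showing that $\chi=0$ and that $v$ is constant.

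*The limit equations.* Divide the rescaled equations (3) by $m$. The coefficients $\Omega$ and $d\Pi$ tend to $0$ in $L^2_{\rm loc}(\mathbb R^2\setminus Z)$, and so do $\hat f/m$ and $\hat h/m$. Hence
$$\Delta v=0,\qquad\gamma_\alpha\partial_\alpha\chi=0\qquad\text{on }\mathbb R^2\setminus Z .$$
The mean value inequality and (10) give
$$t\,|dv|+t^{1/2}|\chi|\le C\max(t,1/t)^{1/4}. \tag{11}$$

*The spinor.* In the standard spinor basis, each component of $\chi$ is holomorphic or antiholomorphic. By (11) it is $O(t^{-3/4})$ near $Z$, so its singularities are removable. It is $O(t^{-1/4})$ at infinity. Liouville's theorem gives $\chi=0$.

*The map.* Fix $z\in Z$ and use polar coordinates $(s,\theta)$ about $z$. By (11), $|dv|=O(s^{-5/4})$. So the Laurent expansion of the harmonic function $v$ has no negative powers:
$$v=q\log s+(\text{a function harmonic near }z),\qquad q\in\mathbb R^n .$$
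Let $\zeta(s)$ be a nonincreasing cutoff, equal to $1$ near $z$ and supported in a small disc $B(z,s_0)$. Apply (5) to $(\hat u,\hat\psi)$, which is a solution on this whole disc. The norms $\|d\hat u\|_{L^2}$, $\|\hat\psi\|_{L^4}$ and $\|d\hat\psi\|_{L^{4/3}}$ are bounded there, by scale invariance. By Hölder's inequality, (4) and (9), the right side of (5) is $O(r)=o(m^2)$.

Divide by $m^2$ and let $k\to\infty$. On the support of $\zeta'$ we have $dv_k\to dv$ in $L^2$ and $\chi_k\to0$ uniformly, while $d\chi_k$ is bounded in $L^4$. Therefore
$$0=\int s\zeta'\big(|\partial_sv|^2-s^{-2}|\partial_\theta v|^2\big)dx=\int s\zeta'\Big(\frac{|q|^2}{s^2}+O(s^{-1})\Big)dx=-2\pi|q|^2+O(s_0).$$
Letting $s_0\to0$ gives $q=0$. Thus $v$ is harmonic on all of $\mathbb R^2$. By (11), $dv\to0$ at infinity, so $v$ is constant. This contradiction proves (8).

### Step 4. Summation

Let $U=\{x\in B:w(x)<\eta\}$ be the complement of the cores. By Vitali's lemma, $U$ is covered by discs $B_p$ with centres $p\in U$ such that the discs $B(p,\rho(p)/10)$ are disjoint.

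Fix $l\in\mathbb Z$. The centres with $2^l\le\rho(p)<2^{l+1}$ lie within distance $2^{l+1}$ of one of $x_0,\dots,x_L$. By disjointness there are at most $C$ of them. By (6), each satisfies
$$w(p)\le2\max_i2^{-|l-\log_2\lambda_i|}.$$
Summing the geometric series in $l$ gives $\sum_pw(p)^{1/8}\le C$. Since $w(p)<\eta$, estimate (8) yields
$$\sum_pe(p)\le C\eta^{1/8}. \tag{12}$$

*Energy identities.* Since $e$ is bounded, (12) gives
$$E_k(U)\le\sum_p\big(e(p)^2+e(p)^4\big)\le C\eta^{1/8}.$$
By (K1), $B\setminus U$ is the disjoint union of the cores. Let $k\to\infty$ and then $\eta\to0$. By (K2) and strong convergence on $\Sigma_i\setminus Z_i$, the integrals of $|du_k|^2$ and $|\psi_k|^4$ over $K_i$ tend to those of $|d\sigma_i|^2$ and $|\xi_i|^4$ over $\Sigma_i$. This proves both identities.

*No neck.* The set $\Gamma$ is compact, since $\sigma_0$ is continuous. By strong convergence on the sets $\Sigma_i\setminus Z_i$, every point of a dense subset of $\Gamma$ is a limit of points of the graphs. For the same reason, the graph of $u_k$ over the cores lies within $o(1)$ of $\Gamma$.

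It remains to consider $x\in U$. Since $\rho<4\eta$ on $U$, we have $U\subset B(0,5\eta)$ for large $k$. Take $\eta<1/5$, and follow a ray from $x$ to the first point $x'\notin U$. Then $x'$ lies in a core and $|x-x'|\le10\eta$. The connected set $u_k([x,x'))$ is covered by the sets $u_k(B_p)$, whose diameters sum to at most $C\eta^{1/8}$ by (12). Hence $|u_k(x)-u_k(x')|\le C\eta^{1/8}$.

So the whole graph lies within $C\eta^{1/8}+o(1)$ of $\Gamma$. Letting $\eta\to0$ completes the proof of Proposition 5. ∎

## 4. Proof of Theorem 1

**Local gauges.** Dilating a coordinate disc of radius $r$ to unit size multiplies $\|F\|_{L^2}$ by $r$. So we can cover $M$ by finitely many discs $M_\nu$, each relatively compact in an isothermal disc on which (U) applies for every $k$. Use the gauges given by (U). The weak equations, the energies and the norms of the errors are invariant under $W^{2,2}$ gauge transformations. All bounds below are interior bounds, uniform in $k$.

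The form $A$ is bounded in $W^{1,2}$, hence in every $L^p$ with $p<\infty$. The functions $\Phi$ and $J+a$ are bounded in $L^2$. The first equation of (1) bounds $\Phi$ in $W^{1,4/3}\subset L^4$, and then in $W^{1,2}$. The elliptic system
$$\partial_\alpha A_\alpha=0,\qquad\partial_1A_2-\partial_2A_1=e^{2\kappa}\Phi-[A_1,A_2] \tag{13}$$
now bounds $A$ in $W^{1,4}\subset L^\infty$, and then in $W^{2,2}$. So a subsequence of $A_k$ converges in $W^{1,4}_{\rm loc}$.

Expanding the last two equations of (1) gives (2), with
$$|f-b|\le C|\partial_\alpha A_\alpha|+C|A|\big(|A|+|du|+|\psi|^2\big),\qquad|h-c|\le C|A||\psi|. \tag{14}$$
Thus $Q$ is bounded in any gauge in which $A$ is bounded in $W^{1,4}$.

By Lemma 3(a), the fields subconverge in each chart, strongly off a finite set, to a weak solution of (1) and (13) with $a=b=c=0$. By Lemma 2 this limit $(A,u,\psi)$ lies locally in $W^{2,2}\times W^{2,2}\times W^{1,4}$. The equations then put $\Delta A$, $\Delta u$ and $\gamma_\alpha\partial_\alpha\psi$ in every $L^p_{\rm loc}$, $p<\infty$. Bootstrapping shows that the limit is smooth.

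**A global gauge.** This is the usual patching step (compare [U]), done here by averaging. Regard $G$ as a group of orthogonal matrices. Let $s^k_\nu$ be the local sections of $P$ defining our gauges, and write $s^k_\mu=s^k_\nu g^k_{\nu\mu}$. If $A^k_\nu$ is the connection form in the gauge $s^k_\nu$, then
$$dg^k_{\nu\mu}=g^k_{\nu\mu}A^k_\mu-A^k_\nu g^k_{\nu\mu}.$$
Hence $g^k_{\nu\mu}$ is bounded in $W^{3,2}$ and subconverges in $W^{2,4}$ to a cocycle $g_{\nu\mu}$. The same equation shows that $g_{\nu\mu}$ is smooth. It defines a smooth bundle $P_\infty$, on which the local limits form a smooth solution.

Take a partition of unity $\pi_\mu$ subordinate to the cover $(M_\mu)$, and put
$$H^k_\nu=\sum_\mu\pi_\mu\,g^k_{\nu\mu}\,g_{\mu\nu}\quad\text{on }M_\nu .$$
Then $H^k_\nu\to1$ in $W^{2,4}$, and $g^k_{\nu\mu}H^k_\mu=H^k_\nu g_{\nu\mu}$. The nearest-point projection onto $G$ is smooth near $G$ and commutes with left and right multiplication by $G$. So for large $k$ the projection $\tau^k_\nu$ of $H^k_\nu$ has the same two properties.

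The sections $s^k_\nu\tau^k_\nu$ therefore have transition functions $g_{\nu\mu}$, and they define $W^{2,2}$ isomorphisms $P_\infty\to P$. These are continuous, so the two bundles are also smoothly isomorphic, and we identify them. The isomorphisms become the required gauge transformations.

Since $\tau^k_\nu\to1$ in $W^{2,4}$, the local limits are unchanged and $\omega_k\to\omega_\infty$ in $W^{1,4}(M)$. In particular $YM(\omega_k)\to YM(\omega_\infty)$. By (14), $Q$ is bounded in every fixed smooth local trivialization. Hence $(\phi_k,\psi_k)\rightharpoonup(\phi_\infty,\psi_\infty)$ in $W^{1,2}\times W^{1,4/3}$.

**Bubbling.** Pass to a subsequence along which the measures $(|d^{\mathcal V}\phi_k|^2+|\psi_k|^4)\,d\mathrm{vol}$ converge weakly. Let $S$ be the finite set of atoms of the limit with mass at least $\varepsilon$. In a chart, $X_{A_k}(u_k)$ converges in $L^2$ and $du_k$ converges weakly in $L^2$. Hence
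$$|Du_k|^2-|du_k|^2\rightharpoonup|Du_\infty|^2-|du_\infty|^2\quad\text{weakly in }L^1. \tag{15}$$
So the limit of the measures $E_k$ has the same atoms, and the convergence is strong off $S$. There the right sides of the two equations (3) converge in $L^2_{\rm loc}$ and $L^4_{\rm loc}$ respectively. This gives convergence in $W^{2,2}_{\rm loc}\times W^{1,4}_{\rm loc}$ on $M\setminus S$.

Apply Proposition 5 in disjoint coordinate discs centred at the points of $S$. Together with (15) and the convergence off $S$, it gives the energy identities in assertion 2 and the Hausdorff convergence in assertion 3. Each $\phi_k$ is continuous by Lemma 2, and a Hausdorff limit of compact connected sets is connected.

Finally, each $\sigma_j$ is nonconstant by Lemma 3(b). If a point of $S$ carried no sphere, Proposition 5 would give convergence of the norms of $du_k$ in $L^2$ and of $\psi_k$ in $L^4$ near it. Both sequences would then converge in norm, and there would be no atom. This completes assertion 1 and the proof. ∎

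**Remark.** For a constant sequence, the local gauges can be chosen independent of $k$, and then $\tau^k_\nu=1$. The first two parts of this section thus also give the regularity theorem of [JKWZ, §3]: every weak solution with zero errors is smooth after a $W^{2,2}$ gauge transformation. As in [JKWZ], that statement rests on (U) and (R).
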